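\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathsf h}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\cond}{\mathrm{cond}}

\begin{document}
\title{A short proof of the noncommutative Davis decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Davis decomposition of Randrianantoanina, Wu and Xu, with the same constants and the same simultaneous control of norms. It uses only the inequalities of H\"older and Jensen and the operator monotonicity of powers. One decomposition serves for all $2/3\le p<2$, and the simultaneous control extends to $p<2/3$. As applications, we derive their Burkholder/Rosenthal inequalities, in symmetric spaces and for $\Phi$-moments, from a $K$-functional estimate for an explicit decomposition.
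\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with noncommutative martingale inequalities, and in particular with the decomposition of Davis \cite{Da}. Its noncommutative form was obtained through duality by Junge and Mei \cite{JM} and by Perrin \cite{Pe}, and was made constructive by Junge and Perrin \cite{JP}. Randrianantoanina, Wu and Xu extended it to adapted sequences and to exponents below $1$. Their main result \cite[Theorem~3.1]{RWX} says that, for $2/3\le p<2$, an adapted sequence $\xi\in L_p(\M;\ell_2^c)\cap L_\infty(\M;\ell_2^c)$ is the sum of two adapted sequences $y$ and $z$ with
\begin{align}
\|y\|_{\ell_p(L_p)}+\|z\|_{L_p^{\cond}(\M;\ell_2^c)}&\le 2(2/p)^{1/2}\|\xi\|_{L_p(\M;\ell_2^c)},\label{low}\\
\|y\|_{L_q(\M;\ell_2^c)}+\|z\|_{L_q(\M;\ell_2^c)}&\le 3\|\xi\|_{L_q(\M;\ell_2^c)},\qquad 2\le q\le\infty.\label{high}
\end{align}
For $p<2/3$ they prove \eqref{low} with a weaker quasi-norm on $y$, and without \eqref{high} \cite[Theorem~3.3]{RWX}.

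Our aim is to simplify these proofs. In \cite{RWX}, the estimate \eqref{high} rests on a H\"older inequality for rows, proved by duality and the three lines theorem, and on an inequality of Xu for sums of positive operators. We need neither. Write $\xi_n=u_nS_n$, where $S_n$ is the $n$-th square function and $u_n$ is a contraction. A telescoping argument bounds the \emph{diagonal} matrix with entries $u_nS_n^\beta$ (Lemma~\ref{key}). Every sequence to be estimated has this matrix as a left factor, and H\"older's inequality does the rest.

Splitting $\xi_n$ by a power of $S_n$ is the idea of \cite{JP,RWX}, as is the H\"older argument for the conditioned norm. Our formulas in Theorem~\ref{main} are those used in \cite{RWX} at $p=2/3$; we show that they work for every larger $p$. The case $p<2$, $\beta=p/2$ of Lemma~\ref{key} goes back to \cite{BCPY}. The same lemma also answers the two questions on $p<2/3$ raised before \cite[Theorem~3.3]{RWX}; see Theorems~\ref{small} and \ref{all}. As far as we know, these answers are new.

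The principal applications in \cite{RWX} are the Burkholder/Rosenthal inequalities for interpolation spaces of $(L_p,L_2)$ or $(L_2,L_q)$, and their $\Phi$-moment versions. They are deduced there from the Burkholder--Gundy inequalities by decomposing each term of a $J$-representation and summing the resulting series. We start from the same inequalities but decompose only once. Estimating the $K$-functional of one fixed decomposition is a strategy of Cadilhac \cite{Ca}. Cadilhac and Ricard \cite{CR} applied it to the Burkholder inequalities, using free products and a decomposition found by minimization. Operator monotone weights related to ours appear in \cite{RWZ,Ra}, and \cite{Ra} also contains Davis decompositions in symmetric spaces. We do not revisit the intermediate one-sided estimates of \cite{RWX} for general couples $(L_p,L_q)$.

Section~2 fixes the notation and states the results we quote. Section~3 contains the decompositions, and Section~4 the applications.

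\section{Preliminaries}

\subsection{Noncommutative symmetric spaces}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. All operators are $\tau$-measurable, and $\mu(x)$ is the singular value function of $x$. Section~3 depends only on the following standard facts; see \cite{FK} for the first two.
\begin{enumerate}[(A)]
\item (H\"older) $\|ab\|_p\le\|a\|_s\|b\|_r$ if $0<p,r,s\le\infty$ and $1/p=1/s+1/r$.
\item (Jensen) $\tau((cac^*)^r)\le\tau(ca^rc^*)$ if $a\ge0$, $\|c\|_\infty\le1$ and $r\ge1$.
\item (L\"owner--Heinz) $0\le b\le a$ implies $b^\theta\le a^\theta$ for $0<\theta\le1$.
\end{enumerate}
If $a\ge0$ and $x^*x\le a^2$, then $x=ca$ for a unique contraction $c$ vanishing on $\ker a$. It belongs to every von Neumann subalgebra with which $a$ and $x$ are affiliated. We write $c=xa^{-1}$ and $c^*=a^{-1}x^*$; no invertibility is assumed. By (C), if $a,b\ge0$ and $b^2\le a^2$, then $a^{-\theta}b^\theta$ is a contraction for $0<\theta\le1$. For $\theta=0$ it is taken to be $1$.

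The rest of this subsection is needed only in Section~4. For a symmetric Banach function space $E$ on $(0,\infty)$, put $\|x\|_{E(\M)}=\|\mu(x)\|_E$. We write $E\in\Int(L_p,L_q)$ if $E$ is an interpolation space for $(L_p,L_q)$. An Orlicz function $\Phi$ is $p$-convex if $\Phi(t^{1/p})$ is convex, and $q$-concave if $\Phi(t^{1/q})$ is concave. In any semifinite algebra we set
\[
K(t,x)=\inf\{\|x'\|_1+t\|x''\|_2:x=x'+x''\}.
\]

\begin{lemma}\label{interp}
Let $1\le p<q<\infty$. Let $\rho(x)$ denote either $\|\mu(x)\|_E$ with $E\in\Int(L_p,L_q)$, or $\int_0^\infty\Phi(\mu(x))$ with $\Phi$ $p$-convex and $q$-concave.
\begin{enumerate}[\rm(i)]
\item If a linear map $T$ between two semifinite algebras is bounded for the $L_p$ and $L_q$ norms, then $\rho(Tx)\le C\rho(x)$. The constant depends only on $\rho$ and the two bounds.
\item If $(p,q)=(1,2)$ and $K(t,y)\le M K(t,x)$ for all $t>0$, then $\rho(y)\le C_{\rho,M}\,\rho(x)$.
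\end{enumerate}
\end{lemma}

Item (i) is \cite[Corollary~2.2]{PX} and \cite[Lemma~6.2]{JSZ}. Item (ii) follows from (i), the identity $K(t,x)=K(t,\mu(x))$ \cite{PX}, and Sparr's theorem \cite{Sp}. That theorem provides a linear map sending $\mu(x)$ to $\mu(y)$ whose norms on $L_1$ and $L_2$ are at most an absolute multiple of $M$.

\subsection{Martingales and Hardy spaces}
Let $(\M_n)_{n\ge1}$ be a filtration with weak*-dense union and trace preserving conditional expectations $\E_n$, and put $\E_0=\E_1$. A sequence $a$ is adapted if each $a_n$ is affiliated with $\M_n$. We use the quasi-norms $\|a\|_{\ell_p(L_p)}=(\sum_n\|a_n\|_p^p)^{1/p}$,
\[
\|a\|_{L_p(\M;\ell_2^c)}=\Big\|\Big(\sum_n|a_n|^2\Big)^{1/2}\Big\|_p,\qquad
\|a\|_{L_p^{\cond}(\M;\ell_2^c)}=\Big\|\Big(\sum_n\E_{n-1}|a_n|^2\Big)^{1/2}\Big\|_p.
\]
The conditioned space is the completion of the finite sequences in $L_p(\M)\cap\M$.

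Let $1/p=1/s+1/r$. Applying (A) to a diagonal matrix multiplied by a diagonal matrix, or by a column, gives
\begin{align}
\|(b_na_n)\|_{\ell_p(L_p)}&\le\|b\|_{\ell_s(L_s)}\|a\|_{\ell_r(L_r)},\label{Hd}\\
\|(b_na_n)\|_{L_p(\M;\ell_2^c)}&\le\|b\|_{\ell_s(L_s)}\|a\|_{L_r(\M;\ell_2^c)}.\label{Hc}
\end{align}

Now let $p<2$ and $1/p=1/2+1/r$. If $(W_n)_{n\ge0}$ is positive and adapted, $W_0=0$, and $W_n^2\le W^2$ for some $0\le W\in L_r(\M)$, then
\begin{equation}\label{Hcond}
\|(b_nW_{n-1})\|_{L_p^{\cond}(\M;\ell_2^c)}\le\|b\|_{\ell_2(L_2)}\|W\|_r.
\end{equation}
Indeed, write $W_{n-1}=c_nW$ with contractions $c_n$. Then
\[
\sum_n\E_{n-1}|b_nW_{n-1}|^2=W\Big(\sum_nc_n^*\,\E_{n-1}(|b_n|^2)\,c_n\Big)W.
\]
The middle factor has trace at most $\|b\|_{\ell_2(L_2)}^2$, so (A) applies. To place $(b_nW_{n-1})$ in the completion, approximate $b$ in $\ell_2(L_2)$ by finite bounded sequences with $b_n=b_n\chi_{[0,m]}(W_{n-1})$.

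For the same $p$ and $r$, the quasi-norm of $x$ in $L_p(\M;\ell_1^c)$ is the infimum of $\|b\|_{\ell_2(L_2)}\|a\|_{L_r(\M;\ell_2^c)}$ over all representations $x_n=\sum_kb_{k,n}a_{k,n}$ \cite{JP}.

For a martingale $x$, let $dx_n=x_n-x_{n-1}$ with $x_0=0$, and let $S_c(x)=(\sum_n|dx_n|^2)^{1/2}$. The space $\h_p^c$ is the completion of the finite martingales in $L_p(\M)\cap\M$ for $\|dx\|_{L_p^{\cond}(\M;\ell_2^c)}$. Junge \cite{Ju} constructed a linear isometry $U$, independent of $p$, from $L_p^{\cond}(\M;\ell_2^c)$ into $L_p(\M\overline\otimes B(\ell_2(\mathbb N^2)))$ such that
\begin{equation}\label{U}
U(a)^*U(b)=\sum_n\E_{n-1}(a_n^*b_n)\otimes e_{1,1}\otimes e_{1,1}
\end{equation}
for $a$ and $b$ in conditioned spaces with conjugate exponents. Viewing $dx$ as an operator affiliated with $\M\overline\otimes\ell_\infty$, set
\[
\mu^d(x)=\mu(dx),\qquad \mu^c(x)=\mu(U(dx)),\qquad \mu^r(x)=\mu^c(x^*).
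\]
Thus $\mu^c(x)$ is the singular value function of the conditioned square function. For $w\in\{d,c,r\}$, the Hardy space $\h_E^w$ is defined by the norm $\|\mu^w(x)\|_E$; see \cite{RWX,Ra}.

\section{Davis-type decompositions}

For a sequence $\xi=(\xi_n)_{n\ge1}$, we write
\[
S_n=\Big(\sum_{k\le n}|\xi_k|^2\Big)^{1/2},\qquad S_0=0,\qquad
S=\Big(\sum_{k\ge1}|\xi_k|^2\Big)^{1/2},\qquad u_n=\xi_nS_n^{-1}.
\]
Each $u_n$ is a contraction, and $u_n\in\M_n$ if $\xi$ is adapted. Inequalities are asserted whenever their right-hand sides are finite. Our first statement contains \cite[Theorem~3.1]{RWX}.

\begin{theorem}\label{main}
For every adapted sequence $\xi$ there are adapted sequences $y$ and $z$, depending on neither $p$ nor $q$, such that:
\begin{enumerate}[\rm(i)]
\item $\xi=y+z$;
\item $\|y\|_{\ell_p(L_p)}+\|z\|_{L_p^{\cond}(\M;\ell_2^c)}\le2(2/p)^{1/2}\|S\|_p$ for all $2/3\le p<2$;
\item $\|y\|_{L_q(\M;\ell_2^c)}+\|z\|_{L_q(\M;\ell_2^c)}\le3\|S\|_q$ for all $2\le q\le\infty$.
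\end{enumerate}
\end{theorem}

All three estimates needed in the proof come from one lemma, in which $\xi$ need not be adapted.

\begin{lemma}\label{key}
Let $0<p\le\infty$, $0<\beta\le p/2$ and $s=p/\beta$. Then
\[
\|(u_nS_n^\beta)\|_{\ell_s(L_s)}\le\max\{1,2/p\}^{1/s}\,\|S\|_p^\beta .
\]
\end{lemma}

\begin{proof}
The case $p=\infty$ is trivial. Otherwise fix $n$ and put $v=S_{n-1}S_n^{-1}$. Since $u_n^*u_n+v^*v$ is the support of $S_n$, Jensen's inequality gives
\[
\|u_nS_n^\beta\|_s^s=\tau\big((u_nS_n^{2\beta}u_n^*)^{s/2}\big)\le\tau(u_nS_n^pu_n^*)=\tau(S_n^p)-\tau(vS_n^pv^*).
\]
If $p\ge2$, then $\tau(S_{n-1}^p)=\tau((vS_n^2v^*)^{p/2})\le\tau(vS_n^pv^*)$, again by (B). If $p<2$, then (A) and the arithmetic-geometric mean inequality give
\[
\tau(S_{n-1}^p)\le\|vS_n^{p/2}\|_2^p\,\|S_n\|_p^{p(1-p/2)}\le\tfrac p2\,\tau(vS_n^pv^*)+\big(1-\tfrac p2\big)\tau(S_n^p).
\]
In both cases $\|u_nS_n^\beta\|_s^s\le\max\{1,2/p\}\,\tau(S_n^p-S_{n-1}^p)$. Now sum over $n$.
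\end{proof}

Taking $\xi_n=a_n^{1/2}$, $\beta=1$ and $p=2r$ recovers the familiar inequality
\begin{equation}\label{super}
\|a\|_{\ell_r(L_r)}\le\Big\|\sum_na_n\Big\|_r\qquad(a_n\ge0,\ 1\le r\le\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta_n=S_n^{2/3}-S_{n-1}^{2/3}$. By (C), $\delta_n\ge0$ and $\sum_n\delta_n\le S^{2/3}$. The sequences
\[
y_n=u_nS_n^{1/3}\delta_n,\qquad z_n=u_nS_n^{1/3}S_{n-1}^{2/3}
\]
are adapted and satisfy (i).

Let $2/3\le p<2$. By \eqref{Hd}, Lemma~\ref{key} and \eqref{super},
\[
\|y\|_{\ell_p(L_p)}\le\|(u_nS_n^{1/3})\|_{\ell_{3p}(L_{3p})}\,\|\delta\|_{\ell_{3p/2}(L_{3p/2})}
\le(2/p)^{1/(3p)}\|S\|_p\le(2/p)^{1/2}\|S\|_p.
\]
Next, put $\theta=p/2-1/3\in[0,1]$. Then $v_n=S_n^{-\theta}S_{n-1}^\theta$ is a contraction and $z_n=(u_nS_n^{p/2}v_n)S_{n-1}^{1-p/2}$. By \eqref{Hcond} with $W=S^{1-p/2}$, and Lemma~\ref{key},
\[
\|z\|_{L_p^{\cond}(\M;\ell_2^c)}\le\|(u_nS_n^{p/2})\|_{\ell_2(L_2)}\,\|S\|_p^{1-p/2}\le(2/p)^{1/2}\|S\|_p.
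\]
This proves (ii).

Finally, $c_n=S_n^{-1/3}\delta_n^{1/2}$ is a contraction and $y_n=(u_nS_n^{2/3}c_n)\delta_n^{1/2}$. For $2\le q\le\infty$, \eqref{Hc} and Lemma~\ref{key} give
\[
\|y\|_{L_q(\M;\ell_2^c)}\le\|(u_nS_n^{2/3})\|_{\ell_{3q/2}(L_{3q/2})}\,\Big\|\Big(\sum_n\delta_n\Big)^{1/2}\Big\|_{3q}\le\|S\|_q.
\]
As $z=\xi-y$, (iii) follows from the triangle inequality.
\end{proof}

The same argument proves \cite[Theorem~3.3]{RWX} and adds the simultaneous control to it.

\begin{theorem}\label{small}
Let $0<p<2$ and let $\xi\in L_p(\M;\ell_2^c)$ be adapted. Then $\xi=y+z$, where $y$ and $z$ are adapted, satisfy \eqref{high}, and
\[
\|y\|_{L_p(\M;\ell_1^c)}+\|z\|_{L_p^{\cond}(\M;\ell_2^c)}\le2(2/p)^{1/2}\|S\|_p.
\]
\end{theorem}

\begin{proof}
Put $\alpha=1-p/2$ and $\delta_n=S_n^{2\alpha}-S_{n-1}^{2\alpha}\ge0$, and consider the contractions $c_n=S_n^{-\alpha}\delta_n^{1/2}$ and $v_n=S_n^{-\alpha}S_{n-1}^\alpha$. Then $c_n\delta_n^{1/2}+v_nS_{n-1}^\alpha=S_n^\alpha$, as one checks by multiplying on the left by $S_n^\alpha$. So $\xi=y+z$, where
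\[
y_n=(u_nS_n^{p/2}c_n)\delta_n^{1/2},\qquad z_n=(u_nS_n^{p/2}v_n)S_{n-1}^\alpha .
\]
These are the sequences used in \cite{RWX}. By Lemma~\ref{key}, both brackets have $\ell_2(L_2)$-norm at most $(2/p)^{1/2}\|S\|_p^{p/2}$. Since $\sum_n\delta_n\le S^{2\alpha}$, the stated inequality follows from the definition of $L_p(\M;\ell_1^c)$ and \eqref{Hcond}. For $q\ge2$, Lemma~\ref{key} and \eqref{Hc}, with exponents $2q/p$ and $q/\alpha$, give $\|y\|_{L_q(\M;\ell_2^c)}\le\|S\|_q$. This implies \eqref{high}.
\end{proof}

At the price of a larger constant, one can also keep $\ell_p(L_p)$ below $2/3$. This complement is not used elsewhere.

\begin{theorem}\label{all}
Let $0<p<2/3$ and let $\xi\in L_p(\M;\ell_2^c)$ be adapted. Then $\xi=y+z$, where $y$ and $z$ are adapted, satisfy \eqref{high}, and
\[
\|y\|_{\ell_p(L_p)}\le(2/p)^{1/p}\|S\|_p,\qquad
\|z\|_{L_p^{\cond}(\M;\ell_2^c)}\le2^{2/p}(2/p)^{1/2}\|S\|_p.
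\]
\end{theorem}

\begin{proof}
Let $k=\lfloor2/p\rfloor$ and $\beta=1-kp/2\in[0,p/2)$. Fix $n$ and write $A=S_n$, $B=S_{n-1}$ and $\Delta_n=A-B$. For $0\le\theta\le1$ put $v_\theta=A^{-\theta}B^\theta$ and $h_\theta=1-v_\theta v_{1-\theta}^*$. Then $\|h_\theta\|_\infty\le2$, $0\le h_{1/2}\le1$ and $A^\theta h_\theta A^{1-\theta}=\Delta_n$. For $0<\varepsilon\le1-\theta$ we have $A^\varepsilon v_{\theta+\varepsilon}=v_\theta B^\varepsilon$, whence
\begin{equation}\label{move}
h_\theta A^\varepsilon=A^\varepsilon-v_\theta B^\varepsilon v_{1-\theta-\varepsilon}^*=A^\varepsilon h_{\theta+\varepsilon}.
\end{equation}
Consequently $Y_n=A^\theta h_\theta^kA^{1-\theta}$ does not depend on $\theta$. Neither does $\tau(A^ph_\theta)$, by \eqref{move} with $\varepsilon\le p$. Set $y_n=u_nY_n$ and $z_n=u_n(S_n-Y_n)$. We use three values of $\theta$.

The value $\theta=1/2$ shows that $0\le Y_n\le\Delta_n$. Writing $y_n=(u_nY_n^{1/2})Y_n^{1/2}$, we get $\|y\|_{L_q(\M;\ell_2^c)}\le\|S\|_q$ from \eqref{Hc} and \eqref{super}. This gives \eqref{high}.

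The value $\theta=p/2$ gives $z_n=u_nA^{p/2}\big(\sum_{j<k}h_{p/2}^j\big)v_{p/2}B^{1-p/2}$. The sum has norm less than $2^k$, so the bound for $z$ follows from \eqref{Hcond} and Lemma~\ref{key}.

The value $\theta=\beta$, together with \eqref{move}, gives $y_n=(u_nA^\beta)F_0\cdots F_{k-1}$, where $F_j=h_{\beta+jp/2}A^{p/2}$. By \eqref{move}, $\|A^{p/2}-F_j\|_2\le\|B^{p/2}\|_2\le\|A^{p/2}\|_2$. Expanding the square, we obtain
\[
\|F_j\|_2^2\le2\operatorname{Re}\tau(A^{p/2}F_j)=2\tau(A^ph_{1/2})=2\big\|(\Delta_n^{1/2}S_n^{-1/2})S_n^{p/2}\big\|_2^2.
\]
The sequence $(\Delta_n^{1/2})$ has square functions $S_n^{1/2}$. Lemma~\ref{key}, applied to it with exponent $2p$, bounds the sum over $n$ of the last expression by $(2/p)\|S\|_p^p$. The lemma also gives $\|(u_nS_n^\beta)\|_{\ell_{p/\beta}(L_{p/\beta})}\le(2/p)^{\beta/p}\|S\|_p^\beta$, which is trivial when $\beta=0$. Since $\beta/p+k/2=1/p$, \eqref{Hd} yields the bound for $y$.
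\end{proof}

\section{Applications to noncommutative Burkholder/Rosenthal inequalities}

\subsection{The case of noncommutative symmetric spaces}
We now prove \cite[Theorem~4.1]{RWX}. As usual, bounded martingales in $E(\M)$ are identified with their limits.

\begin{theorem}\label{burk}
Let $E$ be a symmetric Banach function space with the Fatou property.
\begin{enumerate}[\rm(i)]
\item If $E\in\Int(L_p,L_2)$ with $1<p<2$, then $E(\M)=\h_E^d+\h_E^c+\h_E^r$ with equivalent norms.
\item If $E\in\Int(L_2,L_q)$ with $2<q<\infty$, then $E(\M)=\h_E^d\cap\h_E^c\cap\h_E^r$ with equivalent norms.
\end{enumerate}
\end{theorem}

Like \cite{RWX}, we take the Burkholder--Gundy inequality as known. For $E$ as in (i), it says that every $x\in E(\M)$ is a sum of two martingales $x'$ and $x''$ with
\begin{equation}\label{BG}
\|S_c(x')\|_{E(\M)}+\|S_c(x''^*)\|_{E(\M)}\le C_E\|x\|_{E(\M)}.
\end{equation}
This goes back to \cite{DPPS}; see also \cite{JSZZ,Ca} and \cite[Proposition~4.3]{RWX}. The passage to conditioned square functions is provided by the next proposition. It uses the weight $S_n$ itself, which appears for $p=1$ in \cite[Corollary~3.6]{RWX}.

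\begin{proposition}\label{K}
Let $x$ be a martingale with $S=S_c(x)\in L_1(\M)+L_2(\M)$. There are martingales $x^d$ and $x^c\in\h_1^c+\h_2^c$ such that $x=x^d+x^c$ and, for all $t>0$,
\[
K(t,\mu^d(x^d))\le2K(t,S),\qquad K(t,\mu^c(x^c))\le7K(t,S).
\]
\end{proposition}

\begin{proof}
Take $\xi=dx$ and $\Delta_n=S_n-S_{n-1}$. Put $dx_1^d=dx_1$, $dx_1^c=0$ and, for $n\ge2$,
\[
dx_n^d=u_n\Delta_n-\E_{n-1}(u_n\Delta_n),\qquad dx_n^c=(u_n-\E_{n-1}u_n)S_{n-1}.
\]
Then $x=x^d+x^c$. The operators $c_n=\Delta_n^{1/2}S^{-1/2}$ satisfy $\sum_nc_n^*c_n\le1$ and $\Delta_n=c_nSc_n^*$. So they form a contractive column $c$, and $(c_nac_n^*)_n$ is the diagonal of the matrix $cac^*$. Hence $a\mapsto(u_nc_nac_n^*)_n$ is a contraction from $L_r(\M)$ to $\ell_r(L_r)$ for $r=1,2$. It sends $S$ to $(u_n\Delta_n)_n$, and centering costs a factor $2$. This proves the first estimate.

For the second, fix $\lambda>0$ and put
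\[
\varphi(s)=\frac{s^2}{s+\lambda},\qquad J=\tau(\varphi(S)),\qquad R_n=(S_n+\lambda)^{-1/2}.
\]
The functions $\varphi(\sqrt s)=(s^{-1/2}+\lambda s^{-1})^{-1}$ and $s/(s+\lambda)$ are operator monotone. Thus $\varphi(S_{n-1})\le\varphi(S_n)\le\varphi(S)$. Also $|dx_n|^2=S_n\Delta_n+\Delta_nS_n-\Delta_n^2$, and $S_nR_n$ and $\Delta_nR_n$ lie in $L_2(\M)$. The operators $b_n=(u_n-\E_{n-1}u_n)\varphi(S_{n-1})^{1/2}$ therefore satisfy
\[
\|b_n\|_2^2\le\tau(u_n\varphi(S_n)u_n^*)=\tau(R_n|dx_n|^2R_n)
\le2\tau(\Delta_nS_nR_n^2)\le2\tau\big(\Delta_nS(S+\lambda)^{-1}\big).
\]
Summing, we get $\|b\|_{\ell_2(L_2)}^2\le2J$. Now
\begin{equation}\label{split}
dx_n^c=b_n(S_{n-1}+\lambda)^{1/2}=b_n\varphi(S_{n-1})^{1/2}+\lambda b_nR_{n-1}.
\end{equation}
The first terms form a martingale of norm at most $\sqrt2J$ in $\h_1^c$, by \eqref{Hcond}. The second terms form one of norm at most $\sqrt{2\lambda J}$ in $\h_2^c$.

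Given $t$ and $\kappa>K(t,S)$, write $\mu(S)=f+g$ with $\|f\|_1\le\kappa$ and $\|g\|_2\le\kappa/t$, and choose $\lambda=\kappa/t^2$. By convexity, $\varphi(f+g)\le|f|+2|g|^2/\lambda$, so $J\le3\kappa$. Hence
\[
K(t,\mu^c(x^c))\le\sqrt2J+t\sqrt{2\lambda J}\le(3\sqrt2+\sqrt6)\kappa\le7\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{burk}]
One inclusion in each item is routine. For $w\in\{d,c,r\}$, we have $\h_s^w\subset L_s(\M)$ if $1<s\le2$ and $L_s(\M)\subset\h_s^w$ if $2\le s<\infty$, boundedly \cite{JX}. The images of these Hardy spaces in the ambient $L_s$-spaces are complemented by projections independent of $s$ \cite{Ju}. Lemma~\ref{interp}(i) then gives $\h_E^w\subset E(\M)$ in (i) and $E(\M)\subset\h_E^w$ in (ii).

To finish (i), note that $E\in\Int(L_1,L_2)$. Decompose $x$ as in \eqref{BG}, and apply Proposition~\ref{K} and Lemma~\ref{interp}(ii) to $x'$ and $x''^*$. Adding the two diagonal parts, we obtain $x=x^d+x^c+x^r$ with $\sum_w\|\mu^w(x^w)\|_E\le C_E\|x\|_{E(\M)}$.

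To finish (ii), let $x\in\h_E^d\cap\h_E^c\cap\h_E^r$. The K\"othe dual $E^\times$ has the Fatou property and belongs to $\Int(L_{q'},L_2)$. Given $a\in E^\times(\M)$, let $a=a^d+a^c+a^r$ be the decomposition just constructed. We claim that, for every $N$,
\begin{equation}\label{dual}
|\tau(x_N^*a)|=\Big|\sum_{n\le N}\tau(dx_n^*\,da_n)\Big|\le\sum_w\int_0^\infty\mu^w(x)\,\mu^w(a^w).
\end{equation}
For the diagonal term, use the inequality $|\tau(fg)|\le\int\mu(f)\mu(g)$ in $\M\overline\otimes\ell_\infty$. For the column term, use the same inequality after applying \eqref{U} to the first $N$ differences. The identity \eqref{U} is valid here. It holds once $da_n^c$ is multiplied on the right by $\chi_{[1/m,m]}(S_{n-1})$, where $S_{n-1}$ is the weight in the formula for $da_n^c$. By \eqref{split}, both sides then converge in measure as $m\to\infty$. The row term follows by taking adjoints.

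By (i) for $E^\times$, the right side of \eqref{dual} is at most $C_E\|a\|_{E^\times(\M)}\max_w\|\mu^w(x)\|_E$. The unit ball of $E^\times(\M)$ is norming for $E(\M)$ \cite{DDP}, so taking the supremum over $a$ and $N$ completes the proof.
\end{proof}

\subsection{Modular inequalities}
Proposition~\ref{K} also yields \cite[Theorem~4.11]{RWX}. Put $I_\Phi^w(x)=\int_0^\infty\Phi(\mu^w(x))$. Thus $I_\Phi^d(x)=\sum_n\tau(\Phi(|dx_n|))$, while $I_\Phi^c$ and $I_\Phi^r$ are the $\Phi$-moments of the conditioned square functions.

\begin{theorem}
Let $\Phi$ be an Orlicz function and $x\in L_\Phi(\M)$.
\begin{enumerate}[\rm(i)]
\item If $\Phi$ is $p$-convex for some $1<p<2$ and $2$-concave, then
\[
\tau(\Phi(|x|))\approx_\Phi\inf\{I_\Phi^d(x^d)+I_\Phi^c(x^c)+I_\Phi^r(x^r)\},
\]
the infimum running over martingale decompositions $x=x^d+x^c+x^r$.
\item If $\Phi$ is $2$-convex and $q$-concave for some $2<q<\infty$, then
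\[
\tau(\Phi(|x|))\approx_\Phi\max\{I_\Phi^d(x),I_\Phi^c(x),I_\Phi^r(x)\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Phi$ as in (i), \eqref{BG} holds with $\Phi$-moments in place of norms; see \cite{BC} and \cite[Theorem~4.5]{RWX}. Moments are subadditive up to a constant, and Lemma~\ref{interp} applies to them. So the preceding proof gives (i), as well as the bounds $I_\Phi^w(x)\le C_\Phi\tau(\Phi(|x|))$ in (ii).

For the converse in (ii), the complementary function $\Phi^*$ is $q'$-convex and $2$-concave. Let $x_N=v|x_N|$ be the polar decomposition and put $a=v\Phi'(|x_N|)$. Then
\[
\tau(x_N^*a)=\tau(\Phi(|x_N|))+\tau(\Phi^*(|a|))<\infty.
\]
By the proof of (i), the decomposition of $a$ satisfies $\sum_wI_{\Phi^*}^w(a^w)\le C\tau(\Phi^*(|a|))$ for some $C=C_\Phi\ge1$. Insert Young's inequality $st\le C^q\Phi(s)+C^{-1}\Phi^*(t)$ into \eqref{dual} and cancel $\tau(\Phi^*(|a|))$. This leaves $\tau(\Phi(|x_N|))\le C^q\sum_wI_\Phi^w(x)$, and we let $N\to\infty$.
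\end{proof}

\end{document}
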